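\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Proof}{\noindent{\sc Proof}. }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Item}[1]{\par\smallskip\noindent$#1\;$}
\newcommand{\Case}[1]{\par\medskip\noindent{\em #1}\;}
\newcommand{\Alt}{\mid\!\!\mid}
\newcommand{\spi}{S\pi}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\s}[1]{{\sf #1}}
\newcommand{\w}[1]{\mathit{#1}}
\newcommand{\act}[1]{\xrightarrow{#1}}
\newcommand{\wact}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\tick}[1]{\stackrel{#1}{\longmapsto}}
\newcommand{\To}{\Rightarrow}
\newcommand{\rR}{\mathrel{\mathcal R}}
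\newcommand{\cT}{\mathcal T}
\newcommand{\lbis}{\approx_L}
\newcommand{\obis}{\approx_O}
\newcommand{\bbis}{\approx_B}
\newcommand{\cbis}{\approx_C}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\conf}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title{Reduction congruence in a synchronous $\pi$-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\spi$-calculus is a synchronous $\pi$-calculus whose threads communicate
through signals. Its semantic theory rests on Amadio's characterisation of
contextual bisimulation by a labelled bisimulation. We show that this
characterisation fails, because the labels forget the order in which values are
collected at the end of an instant. We then prove a corrected and stronger one.
On all programs, an order-sensitive labelled bisimulation coincides with
contextual bisimulation, whichever suspension predicate guards the barbs, and
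even without barbs. It also coincides with reduction congruence, provided barbs
are read on both sides in states that can still suspend. A single context,
depending only on the free names and applied only once, makes all the
distinctions. With the original barbs the coincidence with reduction congruence
is false in general. It holds, again with one context and now without barbs, for
programs that never lose the possibility of suspending.
\end{abstract}

\section{Introduction}
A synchronous program computes in \emph{instants}. In the SL model \cite{BD96},
a relative of {\sc Esterel} \cite{BG92}, an emitted signal stays present until
the instant ends, and the instant ends when no thread can proceed. Only then may
a thread react to an absent signal. Amadio's $\spi$-calculus \cite{A07} lets
signals carry first-order values, including signal names. At the end of an
instant, the values emitted on a signal are handed to the threads as a list, in
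an unspecified order.

There are three usual ways to base program equivalence on bisimulation.
\emph{Labelled} bisimulation matches the interactions with the environment.
\emph{Contextual} bisimulation \cite{HY95} matches internal reductions and
commitments to emit (barbs), and lets the observer add a context at every round.
\emph{Reduction congruence} \cite{MS92} makes the observer choose the context
once, before the game starts. The last relation is the hardest to characterise.
For the asynchronous $\pi$-calculus with matching this was done under an
image-finiteness hypothesis in \cite{ACS98}, and in general by Fournet and
Gonthier \cite{FG98}.

The main theorem of \cite{A07} states that a labelled bisimulation $\lbis$ for
the $\spi$-calculus coincides with contextual bisimulation $\cbis$. It is
reformulated for reactive programs in \cite{AD07}, and the compositionality of
labelled bisimulation is recalled in \cite{AD08}. Among the questions left open
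in \cite{A07} are whether $\cbis$ depends on the suspension predicate that guards
the barbs, and whether it coincides with reduction congruence. We know of no
later answer to either. Our results are as follows.

\begin{enumerate}
\item The relation $\lbis$ is not preserved by parallel composition, even on
reactive programs that exchange no names, so it differs from $\cbis$
(proposition \ref{counter}). We repair it by changing the clause for the end of
the instant.

\item The repaired relation coincides with $\cbis$ and with all its variants,
including the one without barbs. This answers the first question. It also
coincides with reduction congruence, once the answer to a barb is required to be
a state that can still suspend. One context suffices, and no reactivity or
image-finiteness is assumed (theorem \ref{main}).

\item With barbs treated exactly as in \cite{A07}, the answer to the second
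question is negative in general. It is positive for programs whose derivatives
can all be led to suspension, and in particular for reactive programs. There one
context suffices even if only reductions and ends of instants are observed
(theorem \ref{second}).
\end{enumerate}

We borrow two ideas from Fournet and Gonthier. One is a universal context that
selects its tests as the game proceeds. The other is to represent integers by
nested internal choices over finitely many barbs. Their theorem does not apply
here: emissions cannot be withdrawn, the program and its context share the choice
made at the end of an instant, and a diverging program hides the state of its
context. Contextual bisimulation without barbs comes from Amadio's work on timed
CCS \cite{A08}, where signals carry no values and the passage of time is
deterministic. That paper also relaxes the matching of a label when the target
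state cannot converge, as we do. Our congruence proof follows the plan of
\cite{A07}, except at the end of the instant. Numbered references to \cite{A07}
are to its arXiv version.

\section{The $\spi$-calculus}
The programs of \cite{A07} are given by the grammar
\[
\begin{array}{l}
P ::= 0 \Alt A(\vc e) \Alt \ol s e \Alt s(x).P,K \Alt [s_1=s_2]P_1,P_2
\Alt [u\unrhd p]P_1,P_2 \Alt \nu s\,P \Alt P_1\mid P_2,\\
K ::= A(\vc r).
\end{array}
\]
Each identifier $A$ has an equation $A(\vc x)=P$. Values $v$ are built from
signal names and constructors. Expressions $e$ and patterns $p$ may also contain
variables, and the arguments $\vc r$ of a continuation may also contain
dereferenced signals $!s$. The first matching compares two names. The second
matches a value against a pattern, whose variables are bound in $P_1$. We only
run programs whose free variables are signal names. Static contexts are
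$C::=[~]\Alt C\mid P\Alt \nu s\,C$. The letter $S$ always denotes a finite
parallel composition of emissions $\ol s v$.

\subsection{Typing}
Everything is assumed well typed. The types are $1$, with the value $*$, and
$\w{sig}(t)$ and $\w{list}(t)$. If $s$ has type $\w{sig}(t)$ then $!s$ has type
$\w{list}(t)$. The \emph{components} of a type are the type itself and,
recursively, those of the values it carries or of the arguments of its
constructors. Further inductive types are allowed, provided each has finitely
many constructors and finitely many components.

\subsection{Transitions}
We identify programs up to a structural equivalence $\equiv$, preserved by static
contexts. It is generated by renaming of bound names, the commutative monoid laws
for $\mid$ and $0$, exchange and scope extension of restrictions, and the laws
\[
\ol s v\mid\ol s v\equiv\ol s v,\qquad
\nu s\,(\ol s v_1\mid\cdots\mid\ol s v_n)\equiv0\quad(n\ge0).
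\]
Equivalent programs match each other's transitions step by step, so this
identification does not affect any bisimilarity below. We say that $P$
\emph{contains} $\ol s v$ if $P\equiv P\mid\ol s v$.

Reduction $\to$, the $\tau$ transition of \cite{A07}, is closed under static
contexts. It unfolds a call, selects the appropriate branch of a matching, or
performs a communication
\[
\ol s v\mid s(x).P,K\ \to\ \ol s v\mid[v/x]P .
\]
The other transitions within an instant are outputs and inputs:
\begin{itemize}
\item $\nu\vc t\,P\act{\nu\vc t\,\ol s v}P$ if $P$ contains $\ol s v$ and the
names $\vc t$ are distinct, occur in $v$ and differ from $s$;
\item $C[s(x).P,K]\act{sv}C[[v/x]P]\mid\ol s v$ if $C$ binds no name of $s,v$.
\end{itemize}
We write $\To$ for $\to^*$ and $\wact{\alpha}$ for $\To\act{\alpha}\To$. A
program \emph{commits} on $s$ if it has an output on $s$. We use two immediate
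facts freely. The reducts of $P\mid\ol s v$ are the programs $P'\mid\ol s v$ with
$P\to P'$ and the programs $P'$ with $P\act{sv}P'$. Also, since emissions
persist, $P\wact{\nu\vc t\,\ol s v}P'$ implies that $P\To\nu\vc t\,P'$ and that
$P'$ contains $\ol s v$.

A program is \emph{suspended}, written $P\downarrow$, if it has no reduction. It
then has the form
\[
P\equiv\nu\vc t\,\Big(S\mid\prod_j s_j(x).P_j,K_j\Big),
\]
where $S$ emits on no $s_j$. Let $W$ assign to each signal a list, without
repetitions, of the values that $S$ emits on it. Let $W(K)$ be $K$ with each $!s$
replaced by $W(s)$. For each such $W$ there is a \emph{tick}
$P\mapsto\nu\vc t\,\prod_jW(K_j)$, which ends the instant.\footnote{As in
\cite{AD07}, restrictions are first moved to the top. The rules of \cite{A07} omit
this step, which is needed when a restricted name occurs in a list read outside
its scope. The difference plays no role in proposition \ref{counter}.} All threads
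use the \emph{same} $W$, as in \cite{A07,AD07}.

A suspended program is \emph{exposed} if it has no output with bound names. In
that case we also write $P\tick{V}P'$, where the label $V$ is $W$ with the lists
of the signals $\vc t$ erased. An output with bound names removes a restriction.
Hence every suspended $P$ reaches an exposed $P_0$ by finitely many outputs, and
$P\equiv\nu\vc u\,P_0$, where $\vc u$ are the extruded names.

We write $P\Downarrow$ if $P$ reduces to a suspended program. We call $P$
\emph{live} if some sequence of reductions, inputs and outputs leads it to a
suspended program, and \emph{dead} otherwise. Liveness is the L-suspension
predicate of \cite{A07}.

\subsection{Derived operators}
Natural numbers are lists of type $\w{list}(1)$, so $\s0=[\,]$ and $\s1=[*]$. We
omit a continuation that does nothing, and write $\ol a$ for $\ol a{*}$. The
program $\Omega$ is a call that unfolds to itself, and $\s{pause}.K$ is
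$\nu r\,(r(x).0,K)$ with $r$ fresh. The internal choice
$P_0\oplus\cdots\oplus P_k$ is
$\nu c\,(\ol c\,\s0\mid\cdots\mid\ol c\,\s k\mid c(x).M)$, where $c$ is fresh and
$M$ selects $P_x$ by matchings.

\section{Labelled bisimulation and its characterisation}
We start from the definition given in \cite{A07}.

\begin{definition}[labelled bisimulation]
$\lbis$ is the largest symmetric relation $\mathcal R$ such that $P\rR Q$ implies:
\Item{(L1)} If $P\to P'$ then $Q\To Q'$ with $P'\rR Q'$.
\Item{(L2)} If $P$ is live, $P\act{\nu\vc t\,\ol s v}P'$, and no name of $\vc t$
is free in $Q$, then $Q\wact{\nu\vc t\,\ol s v}Q'$ with $P'\rR Q'$.
\Item{(L3)} If $P\act{sv}P'$ then either $Q\wact{sv}Q'$ with $P'\rR Q'$, or
$Q\To Q'$ with $P'\rR(Q'\mid\ol s v)$.
\Item{(L4)} If $P\mid S\mapsto P'$ then $Q\mid S\To Q_1\mapsto Q'$ with
$(P\mid S)\rR Q_1$ and $P'\rR Q'$.
\end{definition}

\begin{definition}[barbed and contextual bisimulations]
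For a symmetric relation $\mathcal R$ and $P\rR Q$, consider the conditions:
\Item{(B1)} If $P\to P'$ then $Q\To Q'$ with $P'\rR Q'$.
\Item{(B2)} If $P$ is live and commits on $s$, then $Q\To Q'$, where $Q'$ commits
on $s$ and $P\rR Q'$.
\Item{(B2^+)} If $P$ is live and commits on $s$, then $Q\To Q'$, where $Q'$ is
live and commits on $s$.
\Item{(B3)} If $P\mapsto P'$ then $Q\To Q_1\mapsto Q'$ with $P'\rR Q'$.

\smallskip\noindent
$\bbis$ is the largest relation satisfying $(B1)$, $(B2)$ and $(B3)$. We obtain
$\bbis^{\Downarrow}$ and $\bbis^{\downarrow}$ by replacing `$P$ is live' in $(B2)$
with $P\Downarrow$ and $P\downarrow$, respectively. We obtain $\bbis^0$ by dropping
$(B2)$, and $\bbis^+$ by replacing it with $(B2^+)$. The relations $\cbis$,
$\cbis^{\Downarrow}$, $\cbis^{\downarrow}$ and $\cbis^0$ are the largest ones that
satisfy the corresponding conditions and are preserved by static contexts.
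\end{definition}

In \cite{A07}, $(B3)$ also asks for $P\rR Q_1$. This follows from $(B1)$ and
symmetry, since $P$ has no reduction. Clearly
$\cbis\ \subseteq\ \cbis^{\Downarrow}\ \subseteq\ \cbis^{\downarrow}\ \subseteq\ \cbis^0$,
and $\bbis^0$ contains all the barbed relations. By the usual diagram chase,
$\bbis^+$ and $\bbis^0$ are equivalence relations. We shall see that $\bbis$ is
not (remark \ref{nontrans}). The \emph{reduction congruence} induced by a relation
$\sim$ relates $P$ and $Q$ when $C[P]\sim C[Q]$ for every static context $C$.

Theorem 8 of \cite{A07} asserts that $\lbis$ and $\cbis$ are equal. They are not.

\begin{proposition}\label{counter}
There are programs $P_1\lbis P_2$ and $M$ such that $P_1\mid M$ and $P_2\mid M$
are related by neither $\lbis$ nor $\bbis$.
\end{proposition}
\Proof Take
\[
\begin{array}{ll}
A_1(\ell,a)=[\ell\unrhd[\s0;\s1]]\,\ol a,0,\qquad &
P_i=\s{pause}.A_i(!s,a),\\
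A_2(\ell,a)=[\ell\unrhd[\s1;\s0]]\,\ol a,0, &
M=\ol s\s0\mid\ol s\s1\mid\s{pause}.A_1(!s,b).
\end{array}
\]
Let $\ell^r$ be the reverse of $\ell$. Consider the symmetric relation generated
by the identity, the pairs $(P_1\mid S,P_2\mid S)$, the pairs
$(A_1(\ell,a),A_2(\ell^r,a))$, and the pairs of their unfoldings. The programs
$P_i\mid S$ have no reduction and no input, and their outputs leave them
unchanged. A tick that chooses $\ell$ for $s$ is answered by one that chooses
$\ell^r$. The two resulting calls can only reduce, in two steps, to the same
program. So this relation is a labelled bisimulation, and $P_1\lbis P_2$.

Now $P_1\mid M$ has a tick to a program that reduces to $\ol a\mid\ol b$. The
program $P_2\mid M$ is suspended, and after any tick it can commit on only one of
$a$ and $b$. Neither game can be won. \qed

The argument in \cite{A07} breaks in case $(L4)$ of proposition 22(4). There the
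context is assumed to have the same continuation on both sides, although the two
ticks may use different lists. The example applies equally to the compositionality
theorem of \cite{AD07}, whose end-of-instant action does not record the lists
either.

\begin{definition}[ordered bisimulation]
$\obis$ is the largest symmetric relation $\mathcal R$ such that $P\rR Q$ implies
$(L1)$, $(L2)$, $(L3)$ and
\Item{(L4^*)} If $P\mid S\tick{V}P'$ then $Q\mid S\To Q_1\mapsto Q'$ with
$P'\rR Q'$, and moreover $Q_1\tick{V}Q'$ if $P'$ is live.
\end{definition}

The exemption for a dead $P'$ is needed. Consider the programs
$\nu c\,(\ol c\s0\mid\ol c\s1\mid\s{pause}.B_i(!s,!c))$ for $i=1,2$, where $B_1$
loops on the arguments $([\s0;\s1],[\s0;\s1])$, $B_2$ loops on
$([\s1;\s0],[\s0;\s1])$, and both terminate otherwise. With any label, both can
tick to a terminating call. Both can tick to a dead call exactly when the values
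on $s$ are $\s0$ and $\s1$. So they are related by $\obis$, although the ticks to
dead calls carry different labels.

We can now state the main result.

\begin{theorem}\label{main}
For every finite set $F$ of names there is a static context $U_F$ such that the
following are equivalent for all programs $P,Q$ with free names in $F$:
\Item{(1)} $P\obis Q$.
\Item{(2)} $P\cbis Q$.
\Item{(3)} $P\cbis^0Q$.
\Item{(4)} $C[P]\bbis^+C[Q]$ for every static context $C$.
\Item{(5)} $U_F[P]\bbis^+U_F[Q]$.

\smallskip\noindent
In particular, $\cbis$, $\cbis^{\Downarrow}$ and $\cbis^{\downarrow}$ coincide.
\end{theorem}

A \emph{derivative} of $P$ is a program obtained from $P$ by a sequence of
reductions, outputs, ticks, and additions of an emission in parallel. We call $P$
\emph{hereditarily live} if all its derivatives, itself included, are live. The
reactive programs of \cite{AD07} are those whose derivatives have no infinite
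reduction sequence, so they are hereditarily live.

\begin{theorem}\label{second}
\Item{(1)} For every finite set $F$ of names there is a static context $U^0_F$
such that, for all hereditarily live $P,Q$ with free names in $F$, we have
$P\obis Q$ if and only if $U^0_F[P]\bbis^0U^0_F[Q]$. Hence on these programs the
reduction congruences induced by $\bbis$, $\bbis^{\Downarrow}$,
$\bbis^{\downarrow}$ and $\bbis^0$ all coincide with $\cbis$.
\Item{(2)} On arbitrary programs, these four reduction congruences are strictly
coarser than $\cbis$.
\end{theorem}

The rest of the paper proves these two theorems.

\section{Live and dead programs}
We take one fact from \cite[proposition 9]{A07}. It concerns only transitions
within an instant, and is unaffected by proposition \ref{counter}.

\begin{fact}\label{livefact}
The following are equivalent: $P$ is live; $(P\mid M)\Downarrow$ for some program
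$M$; $C[P]$ is live for some static context $C$.
\end{fact}

Thus a dead program stays dead in every static context. It also stays dead under
every transition. An output of a live program leads to a live program, because the
source of the output is a restriction of its target.

\begin{proposition}\label{dead}
\Item{(1)} Any two dead programs are related by $\obis$.
\Item{(2)} If $P$ is live and $P\obis Q$ or $P\lbis Q$, then $Q$ is live.
\end{proposition}
\Proof (1) For the relation formed by all pairs of dead programs, $(L2)$ and
$(L4^*)$ are vacuous. Condition $(L1)$ and the second alternative of $(L3)$ hold
with $Q'=Q$.

(2) We use induction on a sequence of transitions from $P$ to an exposed suspended
program. If it is empty, the last clause of the bisimulation gives $Q\Downarrow$.
Otherwise, match the first transition by $(L1)$, $(L2)$ or $(L3)$. By induction,
$Q'$ or $Q'\mid\ol s v$ is live, and so $Q$ is live. \qed

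Next we show that contexts recover the barbs from reductions and ticks.

\begin{proposition}\label{barbs}
If $P\cbis^0Q$ then $P\bbis^+Q$.
\end{proposition}
\Proof First, $\cbis^0$ preserves liveness. Indeed, if $(P\mid M)\Downarrow$ then
$(Q\mid M)\Downarrow$ by $(B1)$ and $(B3)$, and fact \ref{livefact} applies.

It remains to check $(B2^+)$. Suppose $P$ is live and commits on $s$. With $c,d$
fresh, put
\[
\begin{array}{l}
G(c,M_1,M_0)=\ol c\s0\mid c(y).[y\unrhd\s1]M_1,M_0,\\
M=\nu c\,(s(x).\ol c\s1\mid G(c,0,\ol d\s1)),\qquad
C=\nu d\,([~]\mid G(d,0,\Omega)).
\end{array}
\]
We have $P\mid M\To P$. Hence $Q\mid M\To Y$ with $P\cbis^0Y$, and $Y$ is live.
As $M$ discards the value it receives on $s$, we can write $Y\equiv Q'\mid M'$,
where $Q\To Q'$, the program $Q'$ is live, and $M'$ is the residual of $M$.

If $M$ has performed its input on $s$, then $Q'$ commits on $s$ and we are done.
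Otherwise $M'\To M''\mid\ol d\s1$, where $M''=\nu c\,(s(x).\ol c\s1\mid\ol c\s0)$.
Then $C[Y]\To Q'\mid M''$. This program is live: once $Q'$ has been led to
suspension, $M''$ can make at most one reduction. But $C[P]$ is dead, since it has
the dead component $\nu d\,G(d,0,\Omega)$. This contradicts $C[P]\cbis^0C[Y]$.
\qed

\section{Congruence properties of ordered bisimulation}
The following criterion serves for both halves of the characterisation. Let $\cT$
be a set of types closed under components. A \emph{$\cT$-program} is a program
whose free names have types in $\cT$.

\begin{lemma}\label{criterion}
Let $\mathcal R$ be a symmetric relation on $\cT$-programs such that $P\rR Q$
implies $(L1)$, $(L2)$ and
\Item{(I)} If the type of $s$ is in $\cT$, then $Q\mid\ol s v\To Q'$ with
$(P\mid\ol s v)\rR Q'$.
\Item{(N)} Condition $(L4^*)$ holds for $S=0$.

\smallskip\noindent
Then $\mathcal R$ is contained in $\obis$.
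\end{lemma}
\Proof If $P\act{sv}P'$ then $s$ is free in $P$ and $P\mid\ol s v\to P'$. By $(I)$
and $(L1)$, $Q\mid\ol s v\To Q''$ with $P'\rR Q''$. If this reduction uses the
added emission then $Q\wact{sv}Q''$. Otherwise $Q''\equiv Q'\mid\ol s v$ with
$Q\To Q'$. This is $(L3)$.

For $(L4^*)$, write $S=S_1\mid S_2$, where $S_1$ collects the emissions on signals
with type in $\cT$. Repeated use of $(I)$ gives $Q\mid S_1\To Q_0$ with
$(P\mid S_1)\rR Q_0$, and we apply $(N)$ to this pair. The signals on which $S_2$
emits are not free in any $\cT$-program. So $S_2$ changes neither suspension nor
the results of ticks, and the lists of these signals can be chosen as in $V$. \qed

In this section we apply the lemma with $\cT$ the set of all types.

\begin{proposition}\label{congr}
The relation $\obis$ is preserved by static contexts, and it satisfies $(B1)$,
$(B2)$, $(B2^+)$ and $(B3)$.
\end{proposition}
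\Proof We treat emissions first. Consider the pairs $(P\mid S,Q\mid S)$ with
$P\obis Q$. Condition $(I)$ is trivial and $(N)$ is $(L4^*)$. An output of $S$ is
matched by itself. An output of $P$ is matched using $(L2)$, as $P$ is live when
$P\mid S$ is. A reduction of $P$ is matched using $(L1)$. Finally, suppose
$P\mid S\to P'\mid S$ because $P\act{sv}P'$ and $S$ contains $\ol s v$. Both
alternatives of $(L3)$ give $Q\mid S\To Q'\mid S$, and in the second one we use
$Q'\mid S\equiv(Q'\mid\ol s v)\mid S$. So $\obis$ is preserved by adding
emissions.

Now let $\mathcal R$ consist of the pairs $X=\nu\vc t\,(P\mid M)$,
$Y=\nu\vc t\,(Q\mid M)$ with $P\obis Q$. It contains $\obis$, and hence all pairs
of dead programs. Condition $(I)$ holds by adding the emission to $M$. We can move
the top-level restrictions of $M$ into $\vc t$ and, by the first part, its
emissions into $P$ and $Q$. So we assume that $M$ is a parallel composition of
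calls, matchings and present statements. If $P$ is dead then so are $Q$, $X$ and
$Y$, and the conditions are immediate. Assume $P$ is live.

\Item{(L1)} A reduction of $M$ is matched by itself, and one of $P$ by using
$(L1)$. Otherwise $P\act{\nu\vc u\,\ol s v}P'$ and $M\act{sv}M'$. By $(L2)$,
$Q\To\nu\vc u\,Q'$, where $Q'$ contains $\ol s v$ and $P'\obis Q'$. Hence
$Y\To\nu\vc t,\vc u\,(Q'\mid M')$, as required.

\Item{(L2)} An output of $X$ comes from an output $P\act{\nu\vc u\,\ol s v}P'$. It
leads to $\nu\vc t'\,(P'\mid M)$, where $\vc t'$ are the names of $\vc t$ that do
not occur in $v$. By $(L2)$ for $P$ and $Q$, the program $Y$ has the same weak
output to $\nu\vc t'\,(Q'\mid M)$ with $P'\obis Q'$.

\Item{(N)} We treat an arbitrary tick $X\mapsto X'$, labelled or not. Here $P$ is
suspended and $M$ consists of present statements. Let $P$ reach an exposed $P_0$ by
outputs, so that $P\equiv\nu\vc u\,P_0$. By $(L2)$, $Q\To\nu\vc u\,Q_0$ with
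$P_0\obis Q_0$. There is a tick $P_0\tick{W}P'$ such that
\[
X'\equiv\nu\vc t,\vc u\,(P'\mid W(M)),
\]
where $W(M)$ is the composition of the continuations of $M$ evaluated in $W$.
Moreover $W$ assigns the empty list to every signal on which $M$ waits. By
$(L4^*)$, $Q_0\To Q_1\mapsto Q'$ with $P'\obis Q'$. Put
$Y_1=\nu\vc t,\vc u\,(Q_1\mid M)$, so that $Y\To Y_1$.

If $P'$ is live then $Q_1\tick{W}Q'$. Hence $Y_1$ is suspended and ticks to
$\nu\vc t,\vc u\,(Q'\mid W(M))$, which is related to $X'$. Whether the tick of $X$
has a label, and which one, depends only on $W,\vc t,\vc u$. So the answering tick
has the same label, if there is one.

If $P'$ is dead then $Q'$ and $X'$ are dead. Since $P_0$ is suspended, $(L1)$ gives
$P_0\obis Q_1$, and then $(L2)$ shows that every output of $Q_1$ is an output of
$P_0$. Hence $Y_1$ is suspended. It has a tick to a program of the form $C[Q']$,
which is dead and therefore related to $X'$.

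\smallskip
By lemma \ref{criterion}, $\mathcal R$ is equal to $\obis$. The last case has also
established $(B3)$. If $P\obis Q$, $P$ is live and $P\act{\nu\vc t\,\ol s v}P'$,
then $(L2)$ gives $Q\To\nu\vc t\,Q'$ with $P'\obis Q'$. Thus
$P\equiv\nu\vc t\,P'\obis\nu\vc t\,Q'$, and the last program is live and commits
on $s$. This gives $(B2)$ and $(B2^+)$. \qed

The contexts of the next section perform long deterministic computations, which we
want to ignore. Call $P_0$ \emph{inert} if it has no input, no output, and exactly
one reduct $P_0'$. In this case we write $C[P_0]\rhd C[P_0']$ for every static
$C$. Calls, matchings, and programs $\nu r\,(\ol r v\mid r(x).P,K)$ are inert.

\begin{lemma}\label{inert}
\Item{(1)} If $Y\rhd Z$ then $Y\obis Z$. Hence $\rhd^*$ is contained in $\bbis^+$
and in $\bbis^0$, and it preserves and reflects liveness.
\Item{(2)} If $Y\rhd^*Z$ and $Y\to Y'$, then either $Y'\rhd^*Z$, or $Z\to Z'$ with
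$Y'\rhd^*Z'$.
\end{lemma}
\Proof (1) The identity, together with the pairs $(P_0\mid S,P_0'\mid S)$ and their
converses, satisfies lemma \ref{criterion}. Now apply proposition \ref{congr}.

(2) A reduction of $C[P_0]$ is either the step to $C[P_0']$, or a step to some
$C'[P_0]$ that does not involve $P_0$. In the second case $C[P_0']\to C'[P_0']$.
Conclude by induction on the length of $Y\rhd^*Z$. \qed

\section{Building a universal context}
The context is a \emph{tester} that can carry out any interaction with the program
in its hole. It records what it has done in a word, and whenever it has a choice it
may stop recording and \emph{display} that word. The displays force the two players
of the barbed game to write the same word, and so to perform the same interactions.

Fix $F$, which we may assume non-empty. Let $\cT$ be the finite set of components
of the types of its names, and let $\Sigma$ be the set of signal types in $\cT$.

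\subsection{The tester}
A \emph{table} $\rho$ gives, for each $\sigma\in\Sigma$, a list $\rho_\sigma$ of
distinct names of type $\sigma$. These lists are not all empty. The \emph{address}
of a name is its type together with its position. Let $v$ be a value, or a list of
values, of a type in $\cT$. We obtain $\rho^v$ by appending to $\rho$ the names of
$v$ that it lacks, in order of first occurrence. Replace each name in $v$ by its
address in $\rho^v$, and let $\code v_\rho\ge2$ be the number of the resulting term
in a fixed effective numbering. Two values of the same type have the same code
exactly when they differ by a bijective renaming of the names outside $\rho$.

The \emph{commands} are $\s{new}(\sigma)$, $\s{emit}(\alpha,n)$, $\s{read}(\alpha)$
and $\s{end}$, where $\sigma\in\Sigma$, $\alpha$ is an address and $n$ is a number.
Fix a computable sequence $\gamma_0,\gamma_1,\ldots$ in which each command occurs
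infinitely often. A \emph{word} $w$ is a finite sequence of numbers. Fix a
computable bijection $\#$ from words to numbers.

All these functions, and the decoding of a value whose names are in $\rho$, can be
computed by one thread using only calls and matchings, hence by inert steps. Indeed,
identifiers with numerical parameters implement counter machines. A recursion over
the finitely many types involved is made tail recursive with one stack per type and
a stack of return points. Names are looked up in $\rho$ by name matching. We
therefore specify an identifier by the program that its calls reach by inert steps,
and use the call as a notation for that program.

The tester is specified by
\[
T(w,\rho)\ \rhd^*\ \w{Show}(\#w,\rho)\oplus T(w0,\rho)\oplus\w{Do}(w,\rho).
\]
We call this state a \emph{node}, and its second alternative a \emph{skip}. The
third alternative executes the command $\gamma_{|w|}$:
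\[
\w{Do}(w,\rho)\ \rhd^*\
\left\{
\begin{array}{ll}
\nu t\,T(w1,\rho t) & \mbox{for }\s{new}(\sigma),\mbox{ with }t\mbox{ of type }\sigma,\\
\ol s v\mid T(w1,\rho) & \mbox{for }\s{emit}(\alpha,n),\\
s(x).\w{Got}(w1,\rho,x),\,T(w1,\rho) & \mbox{for }\s{read}(\alpha),\\
\w{End}(w1,\rho) & \mbox{for }\s{end}.
\end{array}\right.
\]
Here $s$ is the name at address $\alpha$, and $v$ is the value of the appropriate
type that has code $n$ and names in $\rho$. If there is no such $s$ or $v$, the
result is $T(w1,\rho)$. The third state is a \emph{reader} with word $w1$, and
\[
\w{Got}(w,\rho,v)\ \rhd^*\ T(w\code v_\rho,\rho^v).
\]
The fourth state is a \emph{sleeper} with word $w1$. If $s_1,\ldots,s_m$ are the
names of $\rho$, a loop spawns the threads of
\[
\begin{array}{rl}
\w{End}(w,\rho)\ \rhd^*\ \nu r_0,\ldots,r_m\,\big(&\!\!\!\s{pause}.\w{Put}(r_0,w)
\mid\s{pause}.\w{Last}(r_m,\rho)\\
&\!\!\!\mid\prod_{i=1}^m\s{pause}.\w{Link}(r_{i-1},r_i,\rho,!s_i)\ \big).
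\end{array}
\]
The call $\w{Put}(r,w)$ emits $w$ on $r$. The call $\w{Link}(r,r',\rho,\ell)$
receives a word $w$ on $r$ and emits $w\code\ell_\rho$ on $r'$. The call
$\w{Last}(r,\rho)$ receives $w$ on $r$ and becomes $T(w,\rho)$. Each $r_i$ is private
to one emission and one reception. So after a tick with lists $W$, the sleeper
reaches by inert steps the node
\begin{equation}\label{wake}
T(w\code{W(s_1)}_\rho\cdots\code{W(s_m)}_\rho,\ \rho).
\end{equation}

\subsection{Two kinds of display}
We treat two settings together. They differ in the definition of $\w{Show}$, in the
programs tested, and in the equivalence $\sim$ used to compare them.

\Case{Setting 1.} All $\cT$-programs are tested, and $\sim$ is $\bbis^+$. Take fresh
\emph{display signals} $b_0,b_1,b_2,b_3$ and $k_\sigma$ for $\sigma\in\Sigma$. They
are passed as implicit parameters to all identifiers of the tester. With upper
indices taken modulo $3$, let
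\[
\begin{array}{l}
L^i_0=\ol{b_i},\qquad L^i_{n+1}=L^{i+1}_n\oplus L^{i+2}_n,\qquad
D_n=L^0_n\oplus\ol{b_3},\\[2pt]
\w{Pub}(\rho)\ \rhd^*\ \prod_{\sigma\in\Sigma}\ol{k_\sigma}\rho_\sigma\mid
\s{pause}.\w{Pub}(\rho),\qquad
\w{Show}(n,\rho)\ \rhd^*\ D_n\mid\w{Pub}(\rho).
\end{array}
\]
Here $L^i$ and $D$ are identifiers with a numerical parameter. The \emph{display
states} are the programs $E\mid\w{Pub}(\rho)$, where $E$ is one of $D_n$, $L^i_n$,
$\ol{b_3}$ and $0$.

\Case{Setting 2.} Only hereditarily live $\cT$-programs are tested, and $\sim$ is
$\bbis^0$. Let $H$ be a copy of the tester whose nodes lack the first alternative.
Let
\[
\begin{array}{l}
\w{Clock}(0)\rhd^*\Omega,\qquad\w{Clock}(n+1)\rhd^*\s{pause}.\w{Clock}(n),\\
\w{Show}(n,\rho)\ \rhd^*\ \w{Clock}(n+1)\mid H(\epsilon,\rho).
\end{array}
\]
The \emph{display states} are the programs $\w{Clock}(n)\mid J$, where $J$ is a
node, a reader or a sleeper of $H$.

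\medskip
The contexts $U_F$ and $U_F^0$ are $\nu F\,([~]\mid T(\epsilon,\rho_F))$ in settings
1 and 2, respectively. Here $\epsilon$ is the empty word and $\rho_F$ lists $F$.

A \emph{configuration} is a program
\[
\conf PJ=\nu\rho\,(P\mid J),
\]
where $J$ is a node, reader, sleeper or display state with table $\rho$, and the
free names of the tested program $P$ are in $\rho$. We call the configuration a
node, reader, sleeper or display accordingly. A \emph{move} $Y\leadsto Z$ between
configurations is one of the following.
\begin{itemize}
\item The tested program makes a reduction.
\item A node takes one of its alternatives. A name that it creates joins the outer
restrictions, and an emission that it makes joins the tested program.
\item A reader on $s$ with word $w$ receives an output
$P\act{\nu\vc t\,\ol s v}P'$. The result is $\conf{P'}{T(w\code v_\rho,\rho^v)}$.
\item A display resolves a choice of $E$ in setting 1. In setting 2 it makes one of
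the two preceding moves with $H$ in place of $T$, or unfolds $\Omega$.
\end{itemize}
A move changes the tested program only by a reduction, an output or an added
emission. So if the tested program is live after a move, it was live before.

\begin{lemma}\label{runs}
Let $Y=\conf PJ$ be a configuration.
\Item{(1)} If $Y\leadsto Z$ then $Y\To Z$. If $Y\To Y'$ then $Y\leadsto^*Z$ for some
$Z$ with $Y'\rhd^*Z$. In particular $Y'\sim Z$, and $Y'\equiv Z$ if $Y'$ is
suspended.
\Item{(2)} If $Y\mapsto Y'$ then $Y'\rhd^*\conf{P'}{J'}$ with $P\mapsto P'$. If $J$
is a display state, so is $J'$. If $J$ is a reader, $J'$ is the node with the same
word and table. If $J$ is a sleeper, $J'$ is the node (\ref{wake}).
\end{lemma}
\Proof By the specifications, each move is a reduction followed by inert steps.
Conversely, each reduction of a configuration can be completed to a move by inert
steps. Part (1) follows by induction on the length of $Y\To Y'$, using lemma
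\ref{inert}. Part (2) is read off the specifications, noting that a node is never
suspended. \qed

\begin{lemma}[displays]\label{displays}
In both settings there are sets of programs $\Phi_n$, for $n\ge0$, that are closed
under $\sim$ and have the following properties.
\Item{(1)} A configuration in $\Phi_n$ is a display. A display can reach $\Phi_n$ by
moves for at most one $n$.
\Item{(2)} If $P$ is live then $\conf P{\w{Show}(n,\rho)}\in\Phi_n$. If $P$ is dead,
this configuration reaches no $\Phi_m$.

\smallskip\noindent
In setting 1, moreover, the configurations in $\Phi_n$ are exactly the
$\conf P{\w{Show}(n,\rho)}$ with $P$ live, and a display is live if and only if its
tested program is live.
\end{lemma}
\Proof \emph{Setting 1.} We begin with the last claim. One direction is fact
\ref{livefact}. Conversely, let $P$ be live. From $\conf P{E\mid\w{Pub}(\rho)}$ we
resolve the choices of $E$, and extrude all of $\rho$ by outputs on the $k_\sigma$.
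We then follow transitions that lead $P$ to suspension, which we can rename to avoid
the display signals. The result is suspended.

For $0\le i\le3$, let $\Psi^i_0$ be the set of programs that reduce to a live program
committing on $b_i$. For $i$ modulo $3$, let $\Psi^i_{n+1}$ be the set of programs
that reduce to an element of $(\Psi^{i+1}_n\cap\Psi^{i+2}_n)\setminus\Psi^i_n$.
Writing $\Psi^*$ for the set associated with $b_3$, put
\[
\Phi_n=(\Psi^*\cap\Psi^0_n)\setminus\Psi^1_n .
\]
All these sets are closed under $\bbis^+$, by $(B1)$ and $(B2^+)$.

Say that a configuration \emph{can show} $E$ if it moves to some
$\conf P{E\mid\w{Pub}(\rho)}$ with $P$ live. We make three observations.
\begin{enumerate}
\item[(a)] A display with a dead tested program can show nothing. One with a live
tested program can show exactly the states obtained by resolving its choices.
\item[(b)] By resolving choices, $L^j_m$ reaches $L^i_n$ exactly when $m=n$ and
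$j=i$, or $m=n+1$ and $j\ne i$, or $m\ge n+2$.
\item[(c)] If a configuration that is not a display can show something, then it moves
to a node with a live tested program. By skipping, it can then show $D_m$ for
infinitely many $m$. So it can show every $L^i_n$.
\end{enumerate}

We claim that a configuration is in $\Psi^i_n$ if and only if it can show $L^i_n$,
and is in $\Psi^*$ if and only if it can show $\ol{b_3}$. For $n=0$ and for $\Psi^*$,
this follows from lemma \ref{runs} and the liveness property just proved, since only
a display can commit on $b_i$. For $n+1$, lemma \ref{runs} and induction show that
$Y\in\Psi^i_{n+1}$ exactly when $Y$ moves to a configuration that can show
$L^{i+1}_n$ and $L^{i+2}_n$ but not $L^i_n$. By (a)--(c), these configurations are the
displays with a live tested program and with $E=L^i_{n+1}$, or $E=D_{n+1}$ if $i=0$.
This proves the claim.

Hence a configuration is in $\Phi_n$ exactly when it can show $\ol{b_3}$ and $L^0_n$
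but not $L^1_n$. By (c) it is then a display. By (a) its tested program is live and
$E$ is some $D_m$, and by (b) we have $m=n$. The converse is clear, and (1) and (2)
follow.

\Case{Setting 2.} The \emph{lifetime} of a program is the supremum of the numbers of
ticks in its sequences of reductions and ticks. It is invariant under $\bbis^0$. Let
$\Phi_n$ be the set of programs with lifetime $n+1$.

A node, of $T$ or of $H$, has infinite lifetime. Indeed, its tested program is live,
so some sequence of transitions leads it to suspension. The tester can skip until any
desired command comes up. It supplies the inputs of the sequence by $\s{new}$ and
$\s{emit}$, and takes its outputs by $\s{read}$. It then executes $\s{end}$, and a tick
leads to a node whose tested program is again hereditarily live.

A reader or a sleeper that can eventually tick passes through a node, either before
the tick or just after it. So its lifetime is $0$ or infinite. Hence only displays
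belong to some $\Phi_n$. A display has the form $\w{Clock}(m)\mid Z$, where $Z$ is a
configuration of $H$, and moves preserve $m$. Its lifetime is $0$ or $m$, and it is
$m$ when $Z$ is a node. This gives (1) and (2). \qed

\begin{lemma}[tracking]\label{track}
Let $X=\conf P{T(w,\rho)}$ with $P$ live, and let $Y\sim X$ be a configuration. Then
the tested program of $Y$ is live. If $w$ ends with $0$, or if $Y$ is not a reader,
then $Y$ is a node with word $w$.
\end{lemma}
\Proof Let $\delta(Z)$ be the set of words $u$ such that $Z$ reduces to an element of
$\Phi_{\#u}$. By $(B1)$, $\delta(X)=\delta(Y)$. By lemmas \ref{runs} and
\ref{displays}, $\delta(Z)$ has at most one element if $Z$ is a display. For any other
configuration $Z$, it consists of the words of the nodes with a live tested program to
which $Z$ can move.

So $\delta(X)$ contains $w$ and $w0$, and all its elements extend $w$. It follows that
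$Y$ is neither a display nor a sleeper, and that its tested program is live. If $Y$ is
a node with word $u$, then $u\in\delta(Y)$ and all elements of $\delta(Y)$ extend $u$.
Hence $u=w$.

Suppose $Y$ is a reader with word $u$. The moves that witness $w\in\delta(Y)$ pass
through a node with a live tested program and a word $uc$, where $c\ge2$ is a code.
Then $uc$ is a prefix of $w$ and belongs to $\delta(X)$. So $w=uc$, and $w$ does not
end with $0$. \qed

\subsection{Completeness}
\begin{proposition}\label{complete}
In both settings, $\conf P{T(w,\rho)}\sim\conf Q{T(w,\rho)}$ implies $P\obis Q$.
\end{proposition}
\Proof Let $\mathcal R$ consist of all pairs $(P,Q)$ as in the statement, for any $w$
and $\rho$, together with all pairs of dead $\cT$-programs, and close it under
bijective renaming. We check the conditions of lemma \ref{criterion}. They are
immediate for dead pairs. By lemma \ref{track}, we may thus assume that $P$ and $Q$ are
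both live and that
\[
X=\conf P{T(w,\rho)}\ \sim\ Y=\conf Q{T(w,\rho)}.
\]
By renaming, we may also assume that the names in the actions considered differ from
the display signals, and that the bound ones are outside $\rho$.

\Case{Forcing an interaction.} Suppose $X\leadsto^*\conf{P'}{T(w',\rho')}$, where $P'$
is live and $w'$ ends with $0$. By $(B1)$ and lemmas \ref{runs} and \ref{track}, $Y$
moves to an equivalent node with word $w'$. The letters added to $w$ determine the
alternatives taken, the commands executed and the codes of the values read. So, after
renaming bound names, the two testers have created the same names, made the same
emissions and read the same values, in the same order. In particular,
$Y\leadsto^*\conf{Q'}{T(w',\rho')}$ with $P'\rR Q'$.

\Case{Reaching a dead program.} Suppose $P\to P'$ or $P\mapsto P'$ with $P'$ dead. This
happens only in setting 1. First move $X$ to
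$X_1=\conf P{\w{Show}(\#w,\rho)}\in\Phi_{\#w}$. By lemma \ref{displays}, $Y$ moves to an
equivalent display of the same number. As $\#$ is injective, this display was chosen
at the initial node. So it is $Y_1=\conf{Q_1}{\w{Show}(\#w,\rho)}$ with $Q\To Q_1$.

Now let $X_1$ perform the step of $P$, after resolving the choices of $D_{\#w}$ if this
step is a tick. The result has the form $C[P']$ and is dead. The answer of $Y_1$ yields
an equivalent display with tested program $Q'$, where $Q_1\To Q'$ or $Q_1\To\mapsto Q'$,
respectively. If $Q'$ were live, this display would be live and would commit on the
$k_\sigma$. By $(B2^+)$, the dead program $C[P']$ would then have a live reduct. So $Q'$
is dead and $P'\rR Q'$.

\medskip\noindent
This settles $(L1)$ and $(N)$ when $P'$ is dead. We turn to the remaining cases.

\Item{(L1)} Let $P\to P'$ with $P'$ live. Perform this reduction in $X$ and skip once.
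Forcing gives $Q\To Q'$ with $P'\rR Q'$.

\Item{(L2)} Let $P\act{\nu\vc t\,\ol s v}P'$, so that $P'$ is live. Skip until the
command is a $\s{read}$ on $s$, execute it, receive $v$, and skip once. The names of $v$
outside $\rho$ are exactly $\vc t$. Forcing gives $Q\wact{\nu\vc t\,\ol s v}Q'$ with
$P'\rR Q'$.

\Item{(I)} Suppose first that $P\mid\ol s v$ is live. Create the names of $s,v$ that are
missing from $\rho$, emit $v$ on $s$, and skip once. Forcing gives
$Q\mid\ol s v\To Q'$ with $(P\mid\ol s v)\rR Q'$. Here $Q'$ is live, so $Q\mid\ol s v$ is
live. By symmetry, if $P\mid\ol s v$ is dead then so is $Q\mid\ol s v$, and these two
programs are related.

\Item{(N)} Let $P\tick{V}P'$ with $P'$ live. Skip until the word $u=w0\cdots0$ satisfies
$\gamma_{|u|}=\s{end}$. Execute this command, and tick with the lists $V$. By inert steps
we reach
\[
\conf{P'}{T(w',\rho)},\qquad
w'=u\,1\,\code{V(s_1)}_\rho\cdots\code{V(s_m)}_\rho .
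\]
By $(B1)$, $(B3)$ and lemma \ref{runs}, $Y$ answers with
$Y\leadsto^*Y_1\mapsto\rhd^*Y'$, where $Y'$ is an equivalent configuration and is not a
reader. By lemma \ref{track}, $Y'$ is a node with word $w'$. Since $m\ge1$, this word
ends with a code, whereas the word of a reader ends with $1$. So $Y_1$ is a sleeper. Its
word is the prefix of $w'$ that stops at the last $1$, namely $u1$.

The tester in $Y$ has therefore only skipped before executing $\s{end}$. Thus
$Q\To Q_1\mapsto Q'$ and $Y'=\conf{Q'}{T(w',\rho)}$, so that $P'\rR Q'$. The list
collected on each $s_i$ has the same code as $V(s_i)$. All names of $V(s_i)$ are in
$\rho$, so the two lists are equal. Every free name of $Q_1$ is some $s_i$. Hence $Q_1$
is exposed and $Q_1\tick{V}Q'$. \qed

\noindent{\sc Proof of theorem \ref{main}}. Proposition \ref{congr} gives
$(1)\To(2)$, and proposition \ref{barbs} gives $(3)\To(4)$. The implications
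$(2)\To(3)$ and $(4)\To(5)$ are trivial. Proposition \ref{complete} in setting 1 gives
$(5)\To(1)$. \qed

\noindent{\sc Proof of theorem \ref{second}(1)}. If $P\obis Q$ then, by proposition
\ref{congr}, $P$ and $Q$ are related by all four reduction congruences. Each of these
implies $U^0_F[P]\bbis^0U^0_F[Q]$. This in turn implies $P\obis Q$, by proposition
\ref{complete} in setting 2. \qed

We can also locate $\lbis$ exactly with respect to $\obis$.

\begin{corollary}
$\obis$ is strictly contained in $\lbis$, and it is the largest relation contained in
$\lbis$ that is preserved by static contexts.
\end{corollary}
\Proof By proposition \ref{congr}, $\obis$ is preserved by adding $S$ and satisfies
$(B3)$, so it satisfies $(L4)$. The inclusion is strict by proposition \ref{counter}.
The relation $\lbis$ satisfies $(B1)$ and $(B3)$, and it satisfies $(B2^+)$ by $(L2)$
and proposition \ref{dead}(2). So a relation contained in $\lbis$ and preserved by
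static contexts implies condition (4) of theorem \ref{main}. \qed

\section{Separating the reduction congruences}
It remains to prove theorem \ref{second}(2). By proposition \ref{congr} and the
inclusions between the barbed relations, it suffices to find $P\not\obis Q$ such that
$C[P]\bbis C[Q]$ for every static $C$. Let
\[
A(a)=a(x).[x\unrhd\s1](0\oplus\Omega),A(a),\qquad
Q=\ol a\s0\mid A(a),\qquad
P=\ol a\s0\mid(A(a)\oplus\Omega),
\]
where the final $A(a)$ in the equation is the second branch of the matching. Thus $Q$
loops until it receives $\s1$, and then either terminates or dies. The help that lets
$Q$ suspend also lets it die.

\medskip\noindent{\sc Proof of theorem \ref{second}(2)}. Let $\Lambda$ consist of the
states of the loop: $A(a)$, its unfolding, and the matchings obtained by receiving a
value other than $\s1$. Every reduct of $Q$ is $\ol a\s0\mid M$ with $M\in\Lambda$, and
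is live thanks to the input of $\s1$. But $P$ has a dead reduct. So $P\not\obis Q$, by
$(L1)$ and proposition \ref{dead}.

Write $G[M]$ for $\nu\vc t\,(G\mid M)$, where $G$ contains $\ol a\s0$ and $\vc t$ is
arbitrary. Call $G$ \emph{silent} if no program $G'$ with $G\To G'$ contains $\ol a\s1$.
Let $\mathcal R$ be the symmetric closure of the union of $\obis$ with the pairs
\begin{enumerate}
\item[(i)] $(G[A(a)\oplus\Omega],\ G[A(a)])$;
\item[(ii)] $(G[M'],\ G[M])$, where $G$ is silent, $M\in\Lambda$, and $M'$ is $\Omega$ or
the matching by which the choice in $P$ selects $\Omega$.
\end{enumerate}
Every pair $(C[P],C[Q])$ has the form (i). We check that $\mathcal R$ satisfies
$(B1)$, $(B2)$ and $(B3)$. For $\obis$ this is proposition \ref{congr}. In (i) and (ii),
neither side is suspended, the two sides have the same commitments, and a reduction of
$G$ is matched by itself. In (ii), any other reduction is matched by doing nothing.

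In (i), the unfolding of $A(a)$ on the right is matched by choosing $A(a)$ on the left
and unfolding it. If the left side chooses $A(a)$, it reaches the right side by an inert
step, so the two are related by $\obis$. Suppose it chooses $\Omega$, and so becomes
dead. If $G$ is silent, we are in case (ii). Otherwise the right side lets $G$ emit
$\ol a\s1$, receives this value, and chooses $\Omega$. Both sides are then dead, and
hence related by $\obis$. \qed

\begin{remark}\label{nontrans}
Case (ii) gives $Q\bbis(\ol a\s0\mid\Omega)$. Also $(\ol a\s0\mid\Omega)\bbis\Omega$,
since both programs are dead. But $Q\not\bbis\Omega$, because $Q$ is live and commits on
$a$. So $\bbis$ is not transitive. The reason is that $(B2)$ lets a dead program answer
the barb of a live one. Closure under contexts at every round rules this out, as noted
in \cite{A07}. When the context is chosen only once, it has to be required, and this is
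what $(B2^+)$ does.
\end{remark}

\section{Conclusion}
A labelled semantics for the $\spi$-calculus has to record the order in which values are
collected at the end of an instant, unless the next instant can never end. With this
correction, labelled bisimulation coincides on all programs with every variant of
contextual bisimulation, and with the reduction congruence based on live barbs. One
context is enough to witness every difference. The other reduction congruences agree
with it on hereditarily live programs and are strictly coarser in general. We have not
given a labelled characterisation of these coarser relations, and we have considered
static contexts only.

\begin{thebibliography}{99}
\bibitem{A07} R.~M. Amadio. A synchronous $\pi$-calculus. \emph{Information and
Computation}, 205(9):1470--1490, 2007. arXiv:cs/0606019.

\bibitem{A08} R.~M. Amadio. On convergence-sensitive bisimulation and the embedding of
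CCS in timed CCS. arXiv:0806.0936, 2008.

\bibitem{ACS98} R.~M. Amadio, I.~Castellani, and D.~Sangiorgi. On bisimulations for the
asynchronous $\pi$-calculus. \emph{Theoretical Computer Science}, 195(2):291--324, 1998.

\bibitem{AD07} R.~M. Amadio and M.~Dogguy. Determinacy in a synchronous $\pi$-calculus.
arXiv:0707.0556, 2007.

\bibitem{AD08} R.~M. Amadio and M.~Dogguy. On affine usages in signal-based
communication. arXiv:0804.1729, 2008.

\bibitem{BG92} G.~Berry and G.~Gonthier. The {\sc Esterel} synchronous programming
language: design, semantics, implementation. \emph{Science of Computer Programming},
19(2):87--152, 1992.

\bibitem{BD96} F.~Boussinot and R.~de Simone. The SL synchronous language. \emph{IEEE
Transactions on Software Engineering}, 22(4):256--266, 1996.

\bibitem{FG98} C.~Fournet and G.~Gonthier. A hierarchy of equivalences for asynchronous
calculi. In \emph{Proc. ICALP}, LNCS 1443, 1998. Full version in \emph{Journal of Logic
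and Algebraic Programming}, 63(1):131--173, 2005.

\bibitem{HY95} K.~Honda and N.~Yoshida. On reduction-based process semantics.
\emph{Theoretical Computer Science}, 151(2):437--486, 1995.

\bibitem{MS92} R.~Milner and D.~Sangiorgi. Barbed bisimulation. In \emph{Proc. ICALP},
LNCS 623, 1992.
\end{thebibliography}

\end{document}
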